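\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Db}{\overline{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Functional Chung law on the Heisenberg group]{Shifted small deviations and the functional Chung law for a hypoelliptic Brownian motion on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

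\keywords{Heisenberg group, functional limit laws, small deviations, Onsager--Machlup functional}
\subjclass{Primary 60F17; Secondary 60F15, 60J60, 35R03}

\begin{abstract}
Chung's law of iterated logarithm on the Heisenberg group is extended from the constant curve to every curve in Strassen's limit set. The slowest rate is $(\log\log t)^{-4/7}$. The limit is identified for all curves of energy less than one, and for curves of energy one with an absolutely continuous velocity. We also prove the corresponding small deviation principles and find the Onsager--Machlup functional for the homogeneous distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\{X_t\}_{0\le t\le 1}$ be a continuous process in a metric space, and let $d$ be the uniform distance between paths. The \emph{shifted small ball problem} asks how fast $\Prob(d(X,\gamma)\le\eps)$ decays as $\eps\to0$, where the path $\gamma$ may depend on $\eps$. Its main application is the \emph{functional Chung law}, which gives the rate at which rescaled trajectories approach a given element of Strassen's limit set. Chung's original law corresponds to the constant path.

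For a real-valued Brownian motion $b_t$, Cs\'aki \cite{Csaki} and de Acosta \cite{deAcosta} showed that if $f(0)=0$ and $\|f'\|_2<1$, then
\begin{equation}\label{e.euclid}
\liminf_{t\to\infty}\ \log\log t\,\max_{0\le s\le1}\Big|\frac{b_{ts}}{\sqrt{2t\log\log t}}-f(s)\Big|=\frac{\pi}{4\sqrt{1-\|f'\|_2^2}}\quad\text{a.s.}
\end{equation}
If $\|f'\|_2=1$, the rate depends on $f$ and can be as slow as $(\log\log t)^{-2/3}$. Its order was found by Grill \cite{Grill}, and exact constants for large classes of $f$ by Gorn and Lifshits \cite{GL} and by Berthet and Lifshits \cite{BL}.

Now let $g_t$ be the hypoelliptic Brownian motion on the Heisenberg group $\Hei$, with the homogeneous norm $|\cdot|$. Strassen's law for $g_t$ is due to Baldi \cite{Baldi}, and the limit set consists of the horizontal curves of energy at most one. Carfagnini and Gordina \cite{CG1} proved that for some $c\in(0,\infty)$
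\begin{equation}\label{e.CG}
\begin{gathered}
\liminf_{t\to\infty}\sqrt{\frac{\log\log t}{t}}\max_{s\le t}|g_s|=c\quad\text{a.s.},\\
\lim_{\eps\to0}-\eps^2\log\Prob\Big(\max_{s\le1}|g_s|<\eps\Big)=c^2 .
\end{gathered}
\end{equation}
They later identified $c^2$ with the first Dirichlet eigenvalue of the unit ball, on any Carnot group \cite{CG2}, and estimated this eigenvalue on H-type groups \cite{CG3}. These results concern the constant curve. For other curves, exponential upper and lower bounds on tube probabilities, with different constants on the two sides, are given in \cite{BCP}. An Onsager--Machlup functional is found in \cite{CG4} for a semi-metric in which $\gamma^{-1}g$ is replaced by the horizontal lift of its projection to the plane.

In this paper we extend \eqref{e.CG} to the whole limit set, using the homogeneous distance itself. Theorem \ref{t.chung} gives Chung's law for every curve in this set, with no regularity assumption. Theorem \ref{t.constants} identifies the limit when the energy is less than one, and when the energy is one and the velocity is absolutely continuous. Both follow from the small deviation results in Theorems \ref{t.twosided} and \ref{t.small}.

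The answers differ from the Euclidean ones. The analogue of \eqref{e.euclid} has a different constant, the exponent $2/3$ becomes $4/7$, and the Onsager--Machlup functional is strictly larger than half the energy. The reason is that a displacement transversal to a moving curve sweeps out area. The vertical part of $\gamma^{-1}g$ therefore contains an integrated Brownian motion, and the small ball constant of Khoshnevisan and Shi \cite{KS} enters the limit.

The passage from small deviations to limit laws is classical, and the use of the least energy in a tube follows \cite{Grill}. The main difficulty is the upper bound on the probability: tubes in $\Hei$ are not convex sets of driving paths, so the usual Gaussian shift inequalities do not apply. Instead we split the entropy of the conditioned diffusion into kinetic energy and Fisher information, as is done for Schr\"odinger bridges \cite{CGP,GLR}, and combine this with a rigidity property of almost minimizing horizontal curves. Our variational formula is of the type introduced by Donsker and Varadhan \cite{DV} and Holland \cite{Holland}.

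Section \ref{s.2} fixes notation and recalls known facts, and Section \ref{s.3} states the results. Auxiliary estimates are collected in Section \ref{s.4}, and the theorems are proven in Section \ref{s.5}.

\section{Hypoelliptic Brownian motion on the Heisenberg group}\label{s.2}

\subsection{Heisenberg group as a Lie group}
We write points of $\Hei=\R^2\times\R$ as $p=(\bm p,p_3)$, so that a bold letter is the planar component. The product is
\[
pq=\big(\bm p+\bm q,\ p_3+q_3+\tfrac12\omega(\bm p,\bm q)\big),\qquad\omega(\bm p,\bm q)=p_1q_2-p_2q_1,
\]
the identity is $e=0$, and the dilations are $\delta_rp=(r\bm p,r^2p_3)$. As in \cite{CG1} we use the norm $|p|=(|\bm p|^4+p_3^2)^{1/4}$. Since $|p|^2$ is the modulus of $|\bm p|^2+ip_3$, we have $|pq|\le|p|+|q|$. The group law also gives
\begin{equation}\label{e.conj}
|p^{-1}qp|\le|q|+\sqrt{|p||q|},\qquad|p^{-1}\delta_kp|\le C\sqrt{k-1}\,|p|\quad(1\le k\le2).
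\end{equation}
We put $D_r=\{|p|<r\}$ and $D=D_1$. Integrals over $\Hei$ are with respect to Lebesgue measure. Positive constants $c,C$ may change from line to line.

\subsection{Heisenberg group as a sub-Riemannian manifold}
Let
\[
X_1=\partial_1-\tfrac12p_2\partial_3,\quad X_2=\partial_2+\tfrac12p_1\partial_3,\quad\nabla=(X_1,X_2),\quad\Delta=X_1^2+X_2^2 .
\]
For $v\in\R^2$ we also need the right-invariant, divergence-free vector field
\[
\Xh_vf(p)=\frac{d}{dt}\Big|_{t=0}f\big((tv,0)p\big)=v\cdot\nabla f+\omega(v,\bm p)\partial_3f .
\]
As $\partial_3=[X_1,X_2]$, for smooth $f$ and $h\in C_c^\infty(\Hei)$ we have
\begin{equation}\label{e.ibp}
\int h\,\Xh_vf=\int h\,v\cdot\nabla f-\int\omega\big(\nabla(\omega(v,\bm p)h),\nabla f\big).
\end{equation}

An absolutely continuous curve $\zeta$ is \emph{horizontal} if $\dot\zeta_3=\frac12\omega(\bm\zeta,\dot{\bm\zeta})$. Its \emph{velocity} is $\dot{\bm\zeta}$, its length is $\int|\dot{\bm\zeta}|$, and its \emph{energy} is $\mathcal E(\zeta)=\int|\dot{\bm\zeta}|^2$. We denote by $\gamma^w$ the horizontal curve starting at $e$ with velocity $w$. If $\eta$ and $\zeta$ are horizontal, then $k=\eta^{-1}\zeta$ satisfies
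\begin{equation}\label{e.diff}
\dot k_3=\omega(\bm k,\dot{\bm\eta})+\tfrac12\omega(\bm k,\dot{\bm k}).
\end{equation}
The least length $d_{cc}(p,q)$ of a horizontal curve from $p$ to $q$ satisfies $|p^{-1}q|\le d_{cc}(p,q)\le C|p^{-1}q|$. We will use three known facts.

\begin{enumerate}
\item[(F1)] The least energy of a horizontal curve on $[0,s]$ from $e$ to $p$ is $d_{cc}(e,p)^2/s$. A minimizer $\eta$ projects to a segment or a circular arc, that is, $\ddot{\bm\eta}=\lambda\dot{\bm\eta}^{\perp}$ with $|\lambda|s\le2\pi$, where $v^\perp=(-v_2,v_1)$. The area between the arc and its chord is $|p_3|$. See \cite[Chapter 1]{Montgomery}.
\item[(F2)] For $r<r'$ there is $C$ such that $\inf_{y\in\R}\|f-y\|_{L^2(D_r)}\le C\|\nabla f\|_{L^2(D_{r'})}$ for all smooth $f$. This is Jerison's inequality \cite{Jerison}, applied to a finite cover of the connected set $\Db_r$ by small $d_{cc}$-balls.
\item[(F3)] Let $H$ be the closure of $C_c^\infty(D)$ for the norm $\|f\|_H^2=\|f\|_2^2+\|\nabla f\|_2^2$. The operator $-\frac12\Delta$ with form domain $H$ has discrete spectrum. Its lowest eigenvalue $\lambda_1>0$ is simple, with an eigenfunction $\varphi$ that is smooth and positive in $D$ \cite{CG2}. We take $\|\varphi\|_2=1$.
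\end{enumerate}

\subsection{Hypoelliptic Brownian motion}
Let $B=(B^1,B^2)$ be a planar Brownian motion, $A_t=\frac12\int_0^t\omega(B_s,dB_s)$, and $g_t=(B_t,A_t)$. This process has generator $\frac12\Delta$ and independent stationary left increments, and $\delta_rg_{t/r^2}$ is a copy of it. A star denotes the running maximum of the norm, as in $g_t^*=\max_{s\le t}|g_s|$. All moments of $g_1^*$ are finite.

The density $\mathsf p_t$ of $g_t$ is a Schwartz function, and by \cite[Chapter IV]{VSC}
\[
ct^{-2}e^{-C|p|^2/t}\le\mathsf p_t(p)\le Ct^{-2}e^{-c|p|^2/t}.
\]
Consequently, for $r<r'$ the process killed on leaving $D_{r'}$ has a transition density satisfying
\begin{equation}\label{e.killed}
\mathsf p_\tau^{D_{r'}}(p,q)\ge e^{-C(r,r')/\tau},\qquad p,q\in\Db_r,\quad0<\tau\le1 .
\end{equation}
Indeed, Hunt's formula gives this for small $|p^{-1}q|$ and $\tau$, and a bounded number of applications of the semigroup property gives the rest.

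For $w\in L^2([0,1];\R^2)$ let $J_t^w=\int_0^t\omega(B_s,w(s))\,ds$. By the Cameron--Martin theorem and the stochastic form of \eqref{e.diff}, for any Borel set $\mathcal A$ of paths on $[0,1]$,
\begin{equation}\label{e.CM}
\Prob\big((\gamma^w)^{-1}g\in\mathcal A\big)=e^{-\|w\|_2^2/2}\,\E\Big[e^{-\int_0^1w\cdot dB};\ (B,A+J^w)\in\mathcal A\Big].
\end{equation}
In particular, if $(B,A+J^w)\in\mathcal A$ on an event $\Omega_0$ that is invariant under $B\mapsto-B$, then
\begin{equation}\label{e.sym}
\Prob\big((\gamma^w)^{-1}g\in\mathcal A\big)\ge e^{-\|w\|_2^2/2}\,\Prob(\Omega_0).
\end{equation}

\section{Main results}\label{s.3}

\begin{notation}
Throughout, $u\in L^2([0,1];\R^2)$ and $\gamma=\gamma^u$. For paths on $[0,1]$ let $d(\zeta,\eta)=\max_{s\le1}|\eta(s)^{-1}\zeta(s)|$. Strassen's rescaling of $g$ is
\[
G_t(s)=\delta_{1/(R_t\sqrt t)}\,g_{ts},\quad0\le s\le1,\qquad\text{where }R_t=\sqrt{2\log\log t}.
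\]
Let $E_\gamma(r)=\inf\{\|v\|_2^2:\ d(\gamma^v,\gamma)\le r\}$. If $\|u\|_2\le1$ and $R\ge1$, we put
\[
r_\gamma(R)=\inf\big\{r>0:\ R^2\,r\,(1-E_\gamma(r))^{3/4}\ge1\big\}.
\]
\end{notation}

\begin{theorem}[Functional Chung law]\label{t.chung}
For every $u$ with $\|u\|_2\le1$ there is a constant $c_\gamma\in(0,\infty)$ such that
\[
\liminf_{t\to\infty}\frac{d(G_t,\gamma)}{r_\gamma(R_t)}=c_\gamma\quad\text{a.s.}
\]
Moreover, $(2\log\log t)^{-1}\le r_\gamma(R_t)\le(2\log\log t)^{-4/7}$.
\end{theorem}

Both extreme rates occur. To describe the corresponding limits we need more notation.

\begin{notation}
For a probability density $\rho$ on $\Hei$ let
\[
\mathcal F(\rho)=\frac18\int_{\{\rho>0\}}\frac{|\nabla\rho|^2}{\rho},\qquad
M(\rho)=\sup_{f\in C^\infty(\Hei)}\int\big(2\Xh_{(1,0)}f-|\nabla f|^2\big)\rho,
\]
the first for smooth $\rho$ and the second for compactly supported $\rho$. Let $\mathcal D$ be the set of probability densities in $C_c^\infty(D)$, and
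\[
\Lambda(a)=\inf_{\rho\in\mathcal D}\Big\{\mathcal F(\rho)+\frac{a^2}{2}M(\rho)\Big\},\qquad a\ge0 .
\]
By \cite{KS}, for a real-valued Brownian motion $b$ the limit
\begin{equation}\label{e.KS}
\kappa=\lim_{y\to0}-y^{2/3}\log\Prob\Big(\max_{t\le1}\Big|\int_0^tb_s\,ds\Big|\le y\Big)
\end{equation}
exists in $(0,\infty)$. For absolutely continuous $u$ and $\theta\ge0$ we put
\[
\Psi(\theta)=\theta|u(1)|+\int_0^1\sup_{|\xi|<1}\Big\{\theta\,\xi\,|u|'(t)-\frac{\kappa\,|u(t)|^{2/3}}{(1-\xi^4)^{1/3}}\Big\}dt .
\]
\end{notation}

\begin{theorem}[Functional Chung law with constants]\label{t.constants}\leavevmode
\begin{enumerate}
\item If $\|u\|_2<1$, then the equation $\int_0^1\Lambda(a|u(t)|)\,dt=a^2/2$ has a unique positive solution $a_\gamma$, and
\[
\liminf_{t\to\infty}\,(2\log\log t)\,d(G_t,\gamma)=a_\gamma\quad\text{a.s.}
\]
\item If $\|u\|_2=1$ and $u$ is absolutely continuous, then $\Psi$ has a unique zero $\theta_\gamma>0$, and
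\[
\liminf_{t\to\infty}\,(2\log\log t)^{4/7}\,d(G_t,\gamma)=\theta_\gamma^{3/7}\quad\text{a.s.}
\]
If in addition $|u|\equiv1$, the limit is $\kappa^{3/7}$, whatever the shape of $\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\mathcal F(\rho)=\frac12\|\nabla\sqrt\rho\|_2^2$, we have $\Lambda(0)=\lambda_1$. Thus $u=0$ gives Chung's law in \eqref{e.CG} with $c=\sqrt{\lambda_1}$. The function $\Lambda(a)-\lambda_1-a^2/2$ is concave in $a^2$ and tends to infinity by \eqref{e.Linfty} below, so it is positive for $a>0$. Hence for $u\ne0$ the limit $a_\gamma$ is strictly larger than the value $\sqrt{2\lambda_1/(1-\|u\|_2^2)}$ suggested by \eqref{e.euclid}.
\end{remark}

The small deviation results concern the quantities
\[
\Pi(R,\eps)=\Prob\big(d(g,\delta_R\gamma)\le\eps\big),\qquad N=(R/\eps^2)^{2/3}.
\]

\begin{theorem}[Two-sided estimate]\label{t.twosided}
For every $u\ne0$ in $L^2$ there are $c,C>0$ such that, whenever $\eps\le1$ and $R\eps\ge C$,
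\[
\frac{R^2}{2}E_\gamma\Big(\frac{C\eps}{R}\Big)+cN\le-\log\Pi(R,\eps)\le\frac{R^2}{2}E_\gamma\Big(\frac{\eps}{2R}\Big)+CN .
\]
\end{theorem}

\begin{theorem}[Small deviation principles]\label{t.small}\leavevmode
\begin{enumerate}
\item For every $u\in L^2$ and $a>0$,
\[
\lim_{\eps\to0}-\eps^2\log\Pi(a/\eps,\eps)=\int_0^1\Lambda(a|u(t)|)\,dt .
\]
\item Let $u$ be absolutely continuous. If $\eps\to0$, $R\eps\to\infty$ and $R\eps/N\to\theta\in[0,\infty)$, then
\[
\log\Pi(R,\eps)=-\tfrac12R^2\|u\|_2^2+(\Psi(\theta)+o(1))N .
\]
\item The constant $m=M(\varphi^2)$ satisfies $1<m<\infty$, and for every $u\in L^2$
\[
\lim_{\eps\to0}\frac{\Prob(d(g,\gamma)\le\eps)}{\Prob(g_1^*\le\eps)}=\exp\Big(-\frac m2\|u\|_2^2\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\|u\|_2=1$ and $u$ is not absolutely continuous, Theorem \ref{t.chung} gives the rate and the existence of $c_\gamma$, but we do not identify this constant. We have no closed form for $\Lambda$, $\kappa$ or $m$.
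\end{remark}

\section{Preliminary estimates}\label{s.4}

\subsection{Gaussian estimates}
Let $\mu$ be a centered Gaussian measure on a separable Banach space, and let $K_1,K_2$ be closed symmetric convex sets. We use Anderson's inequality $\mu(K_1+x)\le\mu(K_1)$ \cite{Anderson} and Royen's correlation inequality $\mu(K_1\cap K_2)\ge\mu(K_1)\mu(K_2)$ \cite{Royen}. We also use the classical bound $\Prob(b_1^*\le\sigma)\ge e^{-C/\sigma^2}$ for $\sigma\le1$.

\begin{lemma}\label{l.gauss}
There is an absolute constant $C$ such that the following holds for all $h,\sigma\in(0,1]$ and $y>0$.
\begin{enumerate}
\item For $k\in L^1[0,h]$,
\[
\Prob\Big(\max_{t\le h}\Big|\int_0^tb_sk(s)\,ds\Big|\le y\Big)\ge\exp\Big(-C-C\big(\sqrt h\,\|k\|_1/y\big)^{2/3}\Big).
\]
\item For closed symmetric convex sets $K_1,K_2\subset C[0,h]$,
\[
\Prob\big(B^1\in K_1,\ B^2\in K_2,\ B_h^*\le\sigma,\ A_h^*\le\sigma^2\big)\ge e^{-C/\sigma^2}\Prob(b\in K_1)\Prob(b\in K_2).
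\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use a standard covering argument. By scaling, let $h=\|k\|_1=1$, and write $J(t)=\int_0^tbk$. Choose $0=t_0<\dots<t_n=1$ with $\int_{t_{i-1}}^{t_i}|k|=1/n$. The event $\{b_1^*\le n^{-1/2}\}$ has probability at least $e^{-Cn}$, and on it $J$ oscillates by at most $n^{-3/2}$ on each $[t_{i-1},t_i]$. So the vector $(\lfloor n^{3/2}J(t_i)\rfloor)_i$ takes at most $3^n$ values there.

With probability at least $3^{-n}e^{-2Cn}$, two independent copies of $b$ both lie in this event and give the same vector. Their integrals then satisfy $\max|J-\widetilde J|\le3n^{-3/2}$. Since $(J-\widetilde J)/\sqrt2$ has the law of $J$, it remains to take $n=\lceil(3/y)^{2/3}\rceil$.

(2) We have $A=\int B^1dB^2-\frac12B^1B^2$. The last two conditions therefore hold if $|B^1|,|B^2|\le\sigma/2$ and $|\int B^1dB^2|\le\sigma^2/2$ on $[0,h]$. Given a path $B^1$ bounded by $\sigma/2$, the pair $(B^2,\int B^1dB^2)$ is centered Gaussian, and its second component is a Brownian motion run for time at most $\sigma^2/4$. Apply the correlation inequality first conditionally on $B^1$, and then to $B^1$.
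\end{proof}

\begin{proposition}\label{p.lower}
There is an absolute constant $C$ such that for $w\in L^2([0,1];\R^2)$ and $\eps\le1$
\[
-\log\Prob\big(d(g,\gamma^w)\le\eps\big)\le\tfrac12\|w\|_2^2+C\eps^{-2}+C\big(\|w\|_1/\eps^2\big)^{2/3}.
\]
\end{proposition}

\begin{proof}
Let $\Omega_0$ be the event that $B_1^*\le\eps/2$, $A_1^*\le\eps^2/4$, and both $|\int_0^tB^1w_2|$ and $|\int_0^tB^2w_1|$ are at most $\eps^2/4$ for $t\le1$. Apply \eqref{e.sym} and Lemma \ref{l.gauss}.
\end{proof}

\subsection{The function $\Lambda$}
For $v\in\R^2$ and a compactly supported probability measure $\mu$ put
\[
\mathcal Q_vf=\Xh_vf-\tfrac12\Delta f-\tfrac12|\nabla f|^2,\qquad I_v(\mu)=\sup_{f\in C^\infty(\Hei)}\int\mathcal Q_vf\,d\mu\ge0 .
\]

\begin{lemma}\label{l.Lambda}\leavevmode
\begin{enumerate}
\item For every probability density $\rho\in C_c^\infty(\Hei)$, the quantities $\mathcal F(\rho)$ and $M(\rho)$ are finite, and $I_{(a,0)}(\rho)=\mathcal F(\rho)+\frac{a^2}2M(\rho)$. Moreover, $I_v(\rho)$ is a quadratic polynomial in $v$, and $\Lambda(|v|)=\inf_{\rho\in\mathcal D}I_v(\rho)$.
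\item $\sup_{f\in C^\infty(\Hei)}\min_{\Db}\mathcal Q_vf\ge\Lambda(|v|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taylor's formula for the nonnegative function $\rho$ gives $|\nabla\rho|^2\le C\rho$, so $\mathcal F(\rho)<\infty$. Let $\mathcal V$ be the closure of $\{\nabla f: f\in C^\infty(\Hei)\}$ in $L^2(\rho;\R^2)$. By \eqref{e.ibp} there is $Z_v\in\mathcal V$, linear in $v$, such that $\int\rho\,\Xh_vf=\int\rho\,Z_v\cdot\nabla f$. Also $-\frac12\int\rho\,\Delta f=\int\rho\,Z\cdot\nabla f$, where $Z=\nabla\rho/(2\rho)$.

Let $f_\alpha=\frac12\log(\rho+\alpha)$. Then $\nabla f_\alpha\to Z$ in $L^2(\rho)$ as $\alpha\to0$, and $\int\rho\,\Xh_vf_\alpha=0$ because $\Xh_v$ is divergence-free. Hence $Z\in\mathcal V$ and $Z\perp Z_v$, so that
\[
I_v(\rho)=\tfrac12\|Z+Z_v\|_{L^2(\rho)}^2=\mathcal F(\rho)+\tfrac12\|Z_v\|_{L^2(\rho)}^2,\qquad M(\rho)=\|Z_{(1,0)}\|^2_{L^2(\rho)}.
\]
The last assertion follows by rotating about the vertical axis.

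(2) Let $v=(a,0)$. The integral $\int\mathcal Q_vf\,d\mu$ is concave in $f$, and it is affine and continuous in $\mu$ on the compact convex set of probability measures on $\Db$. By the minimax theorem it suffices to prove $I_v(\mu)\ge\Lambda(a)$ for each such $\mu$.

Fix $1<r_1<r_2<r$, a density $\nu\in C_c^\infty(D_r)$ that is positive on $\Db_{r_2}$, and $\alpha\in(0,1)$. Choose a density $\chi\in C_c^\infty(D_{r_1-1})$ with $\|aq_2\partial_3\chi(q)\|_{L^2(dq)}\le\alpha$. This is possible, since replacing $\chi$ by $s^{-1}\chi(q_1,q_2/s,q_3)$ multiplies the norm by $\sqrt s$. Let $\rho$ be the density of $qp$, where $q\sim\chi$ and $p\sim\mu$ are independent. The function $f_q(p)=f(qp)$ satisfies
\[
(\mathcal Q_vf)(qp)=\mathcal Q_vf_q(p)+aq_2(\partial_3f)(qp).
\]
Integrating in $p$ and $q$ gives $\int\rho\,\mathcal Q_vf\le I_v(\mu)-\int hf$, where $h=(aq_2\partial_3\chi)*\mu$. The function $h$ is supported in $D_{r_1}$, has integral zero, and satisfies $\|h\|_2\le\alpha$. Put $y=\|\nabla f\|_{L^2(\nu)}$ and $\rho'=(1-\alpha)\rho+\alpha\nu$. By (F2) and the proof of (1),
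\[
\int\rho'\mathcal Q_vf\le I_v(\mu)+\alpha\big(Cy-\tfrac12y^2\big)\le I_v(\mu)+C^2\alpha,
\]
with $C$ independent of $\alpha$ and $f$. Pushing a density forward by $\delta_{1/r}$ multiplies $\mathcal F$ by $r^2$ and leaves $M$ unchanged. So $I_v(\rho')\ge r^{-2}\Lambda(a)$ by (1). Let $\alpha\to0$ and then $r\to1$.
\end{proof}

\subsection{From the diffusion to horizontal curves}

\begin{notation}\label{n.scale}
Given $R$ and $\eps$, put $T=\eps^{-2}$, $a=R\eps$ and $w(s)=a\,u(s/T)$ for $0\le s\le T$. Then $N=a^{2/3}T$, and by scaling
\[
\Pi(R,\eps)=\Prob\big(Y_s\in\Db\text{ for all }s\le T\big),\qquad Y_s=\gamma^w(s)^{-1}g_s .
\]
The generator of $Y$ is $\frac12\Delta-\Xh_{w(s)}$. A curve $\zeta$ lies in the \emph{$r$-tube} if $|\gamma^w(s)^{-1}\zeta(s)|\le r$ on its interval of definition.

Fix a smooth function $V\ge0$ that vanishes exactly on $\Db$ and is constant outside a compact set. For $n\ge1$ let $V_s(p)=nV(\gamma^w(s)^{-1}p)$ and
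\[
U(s,p)=\E\exp\Big(-\int_s^TV_t(pg_{t-s})\,dt\Big),\qquad F(s,p)=U(s,\gamma^w(s)p).
\]
The map $p\mapsto pg_t$ is affine, so these functions are smooth in $p$ with bounded Euclidean derivatives. They are also bounded away from zero. By the Feynman--Kac formula
\begin{equation}\label{e.FK}
\partial_sU+\tfrac12\Delta U=V_sU,\qquad\partial_sF+\tfrac12\Delta F-\Xh_{w(s)}F=nVF .
\end{equation}
As $n\to\infty$, $F(0,e)$ decreases to $\Pi(R,\eps)$.
\end{notation}

\begin{lemma}\label{l.random}
Let $\eps\le1$ and $0<\tau<1$. There is a random horizontal curve $\zeta$ on $[\tau,T]$, lying in the $1$-tube, such that
\[
-\log\Pi(R,\eps)\ge\frac12\E\,\mathcal E(\zeta)+\frac12\int_\tau^TQ(s)^2ds-C\log\frac2\tau .
\]
Here $C$ is absolute, and $Q(s)$ is the supremum of $\Prob(\bm\zeta(s)\in\Sigma)/\operatorname{width}(\Sigma)$ over open strips $\Sigma\subset\R^2$.
\end{lemma}

\begin{proof}
Note that $\Pi=\Pi(R,\eps)>0$ by Proposition \ref{p.lower}. Let $U^*$ be the Feynman--Kac solution of $\partial_sU^*=\frac12\Delta U^*-V_sU^*$ with $U^*(\tau)=\mathsf p_\tau$. It is a positive Schwartz function, uniformly in $s\in[\tau,T]$. Let
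\[
Z_n=\E\,e^{-\int_\tau^TV_t(g_t)dt}\ge\Pi,\qquad d\Prob_n=Z_n^{-1}e^{-\int_\tau^TV_t(g_t)dt}\,d\Prob .
\]
Under $\Prob_n$ the density of $g_s$ is $\rho_s=UU^*/Z_n$. Put $v=\nabla\log U-\frac12\nabla\log\rho_s$. The equations for $U$ and $U^*$ give
\begin{gather}
\partial_s\rho_s+X_1(\rho_sv_1)+X_2(\rho_sv_2)=0,\label{e.cont}\\
\frac d{ds}\int\rho_s\log U=\int\rho_s\big(\tfrac12|\nabla\log U|^2+V_s\big),\qquad\frac d{ds}\int\rho_s\log\rho_s=\int v\cdot\nabla\rho_s .\notag
\end{gather}
The integrations by parts are justified because $\rho_s$ is a positive Schwartz function, so that $|\nabla\rho_s|^2/\rho_s$ decays rapidly. We expand $|\nabla\log U|^2=|v+\frac12\nabla\log\rho_s|^2$, integrate in $s$, and use $U(T)=1$ and $U(\tau)=Z_n\rho_\tau/\mathsf p_\tau$. This yields
\begin{equation}\label{e.BB}
\begin{split}
-\log Z_n={}&\int_\tau^T\Big(\frac12\int\rho_s|v|^2+\mathcal F(\rho_s)+\int\rho_sV_s\Big)ds\\
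&+\frac12\int\rho_\tau\log\rho_\tau+\frac12\int\rho_T\log\rho_T-\int\rho_\tau\log\mathsf p_\tau .
\end{split}
\end{equation}
As $n\to\infty$, the densities $d\Prob_n/d\Prob\le1/\Pi$ converge to the density of $\Prob$ conditioned on $g$ lying in the $1$-tube during $[\tau,T]$. By Jensen's inequality,
\[
\int\rho_s\log\rho_s\ge-\log\int e^{-|p|}dp-\int\rho_s(p)\,|\gamma^w(s)^{-1}p|\,dp,
\]
and the last integral has upper limit at most $1$. Since $\mathsf p_\tau\le C\tau^{-2}$, the second line of \eqref{e.BB} is at least $-C\log(2/\tau)$ for large $n$.

The superposition principle \cite[Theorem 8.2.1]{AGS} states the following. If a weakly continuous curve of probability measures on $\R^3$ solves a continuity equation whose vector field is square integrable with respect to these measures and time, then it consists of the marginals of a random integral curve of that field. Applied to \eqref{e.cont} and the field $v_1X_1+v_2X_2$, it gives a random horizontal curve $\zeta_n$ with marginals $\rho_s$ and $\E\,\mathcal E(\zeta_n)=\iint\rho_s|v|^2$.

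For a unit vector $\nu$, the density of $\nu\cdot\bm\zeta_n(s)$ has total variation at most $\int|\nabla\rho_s|\le\sqrt{8\mathcal F(\rho_s)}$, and so is bounded by $\sqrt{2\mathcal F(\rho_s)}$. Hence $\mathcal F(\rho_s)\ge\frac12Q_n(s)^2$, where $Q_n$ is defined from $\zeta_n$. Thus $\zeta_n$ satisfies the required inequality for large $n$.

Horizontal curves with energy at most a given number and initial point in a given compact set form a compact set in the uniform topology. So the laws of $\zeta_n$ are tight. Let $\zeta$ be a subsequential limit. Its marginals are those of the conditioned process, so it lies in the $1$-tube. Both $\E\,\mathcal E$ and $Q(s)$ are lower semicontinuous under convergence in law, and Fatou's lemma completes the proof.
\end{proof}

Call a horizontal curve $\zeta$ on $[0,h]$ \emph{taut} if $\mathcal E(\zeta)<d_{cc}(\zeta(0),\zeta(h))^2/h+1$.

\begin{lemma}[Rigidity]\label{l.rigid}
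There are absolute constants $\alpha_0,h_0,C_0>0$ with the following property. Suppose that $h\le h_0$, $v\in\R^2$, $|v|=h^{-3/2}$, and $\int_0^s|w-v|\le\alpha_0|v|s$ for all $s\le h$. Consider horizontal curves of finite energy on $[0,h]$ lying in the $1$-tube.
\begin{enumerate}
\item If such a curve $\zeta$ is not taut, then there is a horizontal curve in the $C_0$-tube with the same endpoints and with energy $\mathcal E(\zeta)-1$.
\item There are open strips $\Sigma_s$, $0\le s\le h$, of width $C_0\sqrt h$ such that $\bm\zeta(s)\in\Sigma_s$ for every such curve $\zeta$ that is taut.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s\le h$ let $\eta$ minimize the energy on $[0,s]$ between $\zeta(0)$ and $\zeta(s)$. The excess
\[
\operatorname{ex}(s)=\int_0^s|\dot{\bm\zeta}|^2-\frac{d_{cc}(\zeta(0),\zeta(s))^2}{s}
\]
is continuous and tends to $0$ as $s\to0$. We claim that $\eta$ lies in the $C$-tube whenever $\operatorname{ex}(s)\le1$.

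Put $l=|v|s$. The hypothesis on $w$ shows that $p=\zeta(0)^{-1}\zeta(s)\in\Db\,\gamma^w(s)\,\Db$ satisfies
\[
|\bm p-sv|\le\alpha_0l+2,\qquad|p_3|\le C(\alpha_0l^2+l+1).
\]
By (F1) we can fix a small $\alpha_0$ and a large $l_0$ so that $l\ge l_0$ implies
\begin{equation}\label{e.arc}
|\lambda|s\le1,\qquad|v|/2\le|\dot{\bm\eta}|\le2|v| .
\end{equation}
If $l<l_0$, then $\eta$ and $\gamma^w|_{[0,s]}$ have bounded length, and the claim is clear. If $l\ge l_0$, let $k=\eta^{-1}\zeta$, so that $k(0)=k(s)=e$. Integration by parts and \eqref{e.diff} give
\[
2\int_0^s\dot{\bm\eta}\cdot\dot{\bm k}=2\lambda\int_0^s\omega(\bm k,\dot{\bm\eta})=-\lambda\int_0^s\omega(\bm k,\dot{\bm k}).
\]
Since $\|\bm k\|_2\le\frac s\pi\|\dot{\bm k}\|_2$, we obtain $\operatorname{ex}(s)=\|\dot{\bm k}\|_2^2-\lambda\int_0^s\omega(\bm k,\dot{\bm k})\ge\frac12\|\dot{\bm k}\|_2^2$. Hence $|\bm k|\le\sqrt{2h}$, and \eqref{e.diff} gives $|k_3|\le2\sqrt2\,|v|h^{3/2}+h\le C$. This proves the claim.

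If $\zeta$ is not taut, then $\operatorname{ex}(s)=1$ for some $s$. Replacing $\zeta$ by $\eta$ on $[0,s]$ proves (1).

For (2) take $h_0=l_0^{-2}$, so that $|v|h\ge l_0$. We have shown that if $\zeta$ is taut, then $|\bm\zeta-\bm\eta|\le\sqrt{2h}$ for a minimizer $\eta$ on $[0,h]$ that lies in the $C$-tube and satisfies \eqref{e.arc} with $s=h$. Fix one such minimizer $\eta_0$, let $\eta$ be any other, and now put $k=\eta_0^{-1}\eta$. Then $|k|\le C$.

In the time variable $s/h\in[0,1]$, the vector $(\bm k,h\dot{\bm\eta}_0,h\dot{\bm\eta})$ solves a linear system with bounded constant coefficients, and so does its tensor square. By \eqref{e.diff} and the Cayley--Hamilton theorem, each of $k_1,k_2,k_3$ solves a monic homogeneous linear differential equation of bounded order with bounded constant coefficients. All solutions $f$ of such equations satisfy $\max_{[0,1]}|f'|\le C\max_{[0,1]}|f|$, by compactness of the set of coefficients and normalized initial data.

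In the original time this gives $|\dot{\bm k}|,|\dot k_3|\le C/h$. Then $|\omega(\bm k,\dot{\bm\eta}_0)|\le C/h$ by \eqref{e.diff}. Therefore $\bm\eta(s)$, and with it $\bm\zeta(s)$, is within $C/(h|v|)=C\sqrt h$ of the tangent line to $\bm\eta_0$ at time $s$.
\end{proof}

\section{Proof of the main results}\label{s.5}

\subsection{Functional Chung law for $g_t$}
Here we deduce Theorems \ref{t.chung} and \ref{t.constants} from Theorems \ref{t.twosided} and \ref{t.small}, which are proven independently in Section \ref{s.small}. By scaling, $\Prob(d(G_t,\gamma)\le r)=\Pi(R_t,rR_t)$.

\begin{proposition}\label{p.transfer}
Let $r(R)>0$ be nonincreasing, with $R^2r(R)$ nondecreasing. Then $L=\liminf_{t\to\infty}d(G_t,\gamma)/r(R_t)$ is a.s.\ equal to a constant in $[0,\infty]$. Moreover,
\begin{enumerate}
\item if $\Pi(R,Rr(R))\le R^{-10}e^{-R^2/2}$ for large $R$, then $L\ge1$;
\item if $\Pi(R,Rr(R))\ge e^{-R^2/2}$ for large $R$, then $L\le1$.
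\end{enumerate}
\end{proposition}

\begin{proof}
We use that $r(R)\ge cR^{-2}$ and $|\gamma(s)^{-1}\gamma(s')|\le\|u\|_2|s-s'|^{1/2}$. Fix $s_0$. By \eqref{e.conj}, replacing $g_s$ with $g_{s_0}^{-1}g_{s\vee s_0}$ changes $d(G_t,\gamma)$ by $O(t^{-1/4})$. So $L$ depends only on the increments of $B$ after $s_0$, and it is constant by Kolmogorov's zero-one law.

(1) Let $t_n=\exp(n/\log^3n)$. Then $\Prob(d(G_{t_n},\gamma)\le r(R_{t_n}))=O(n^{-1}\log^{-2}n)$, so a.s.\ only finitely many of these events occur. For $t\in[t_n,t_{n+1}]$ we have $G_{t_n}(s)=\delta_kG_t(st_n/t)$, where $k$ and $t_n/t$ are both $1+O(R_t^{-6})$. By \eqref{e.conj},
\[
d(G_{t_n},\gamma)\le k\,d(G_t,\gamma)+O(R_t^{-3}).
\]
Since $r(R_t)\le r(R_{t_n})$, this gives $L\ge1$.

(2) Let $t_n=n^n$, $s_n=t_1+\dots+t_{n-1}$ and $h_n=s_n/t_n=O(1/n)$. Define $G^n$ from the process $g_{s_n}^{-1}g_{s_n+s}$ in the way $G_{t_n}$ is defined from $g_s$. The events $\{d(G^n,\gamma)\le r(R_{t_n})\}$ are independent and eventually have probability at least $1/(n\log n)$. So a.s.\ infinitely many of them occur.

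By scaling and the Borel--Cantelli lemma, a.s.\ $\max_{s\le h_n}|G_{t_n}(s)|\le n^{-1/4}$ for large $n$. For $s\ge h_n$ we have $G_{t_n}(s)=G_{t_n}(h_n)G^n(s-h_n)$. Hence \eqref{e.conj} gives $d(G_{t_n},\gamma)\le d(G^n,\gamma)+O(n^{-1/8})$, and $L\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.constants}]
We first show that
\begin{equation}\label{e.Linfty}
\Lambda(a)=\tfrac12a^2+(\kappa+o(1))\,a^{2/3}\qquad\text{as }a\to\infty .
\end{equation}
Consider the constant velocity $(1,0)$. By Theorem \ref{t.small}(1), for each $a$ we can choose $\eps\le1/a$ with $|\eps^2\log\Pi(a/\eps,\eps)+\Lambda(a)|\le1$. Theorem \ref{t.small}(2) with $\theta=0$ then gives \eqref{e.Linfty}.

(1) Let $\Xi(a)=2a^{-2}\int_0^1\Lambda(a|u|)$. We have
\[
2a^{-2}\Lambda(a|u|)=\inf_{\rho\in\mathcal D}\big\{2a^{-2}\mathcal F(\rho)+|u|^2M(\rho)\big\},\qquad\mathcal F(\rho)\ge\lambda_1 .
\]
So $\Xi$ is finite and concave in $a^{-2}$, hence continuous. It is strictly decreasing in $a$, with $\Xi(0+)=\infty$. By \eqref{e.Linfty} and dominated convergence, $\Xi(\infty)=\|u\|_2^2<1$. Thus $\Xi(a)=1$ has a unique solution $a_\gamma$. By Theorem \ref{t.small}(1), $\Pi(R,a/R)=\exp(-(\Xi(a)+o(1))R^2/2)$. Now apply Proposition \ref{p.transfer} to $r(R)=aR^{-2}$, with $a<a_\gamma$ and with $a>a_\gamma$.

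(2) The function $\Psi$ is convex and Lipschitz, and $\Psi(0)<0$. It tends to infinity because $|u(1)|+\int\big||u|'\big|>0$. So it has a unique zero $\theta_\gamma$, where it changes sign. For $r(R)=\theta^{3/7}R^{-8/7}$ and $\eps=Rr(R)$ we have $R\eps/N=\theta$ and $N=\theta^{-4/7}R^{6/7}$. Apply Theorem \ref{t.small}(2) and Proposition \ref{p.transfer}, with $\theta<\theta_\gamma$ and with $\theta>\theta_\gamma$. If $|u|\equiv1$, then $\Psi(\theta)=\theta-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.chung}]
Let $\Gamma(r)=1-E_\gamma(r)$. This function is nondecreasing, and $\Gamma(0+)=1-\|u\|_2^2$ by lower semicontinuity of the energy. For $r\le1$, a curve that follows $\gamma$ with speed $(1-r)|u|$ lags behind it by length at most $r$. Hence $r\le\Gamma(r)\le1$, and $R^{-2}\le r_\gamma(R)\le R^{-8/7}$. Monotonicity of $\Gamma$ also shows that $r_\gamma$ satisfies the hypotheses of Proposition \ref{p.transfer}.

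If $\|u\|_2<1$, then $R^2r_\gamma(R)\to(1-\|u\|_2^2)^{-3/4}$, and Theorem \ref{t.constants}(1) applies.

Let $\|u\|_2=1$. Then $R^2r_\gamma(R)\to\infty$. So for fixed $k>0$ and large $R$, Theorem \ref{t.twosided} applies to $\eps=kRr_\gamma$, where $r_\gamma=r_\gamma(R)$. It gives
\[
\tfrac12R^2\Gamma(kr_\gamma/2)-CN\le\log\Pi(R,\eps)+\tfrac12R^2\le\tfrac12R^2\Gamma(Ckr_\gamma)-cN,
\]
with $N=R^2(kR^2r_\gamma)^{-4/3}\ge R^{2/3}$. By the definition of $r_\gamma$,
\[
R^2\Gamma(2r_\gamma)\ge(k/2)^{4/3}N,\qquad R^2\Gamma(r_\gamma/2)\le(2k)^{4/3}N .
\]
Thus the left-hand side is nonnegative if $k$ is large, and the right-hand side is at most $-cN/2$ if $k$ is small. Proposition \ref{p.transfer}, applied to $kr_\gamma$ for these two values of $k$, completes the proof.
\end{proof}

\subsection{Small deviations for $g_t$}\label{s.small}
We use Notation \ref{n.scale}.

\begin{proof}[Proof of Theorem \ref{t.twosided}]
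For the second inequality, apply Proposition \ref{p.lower} with radius $\eps/2$ to the velocities $Rv$, where $d(\gamma^v,\gamma)\le\eps/(2R)$ and $\|v\|_2\le\|u\|_2$. Then use $\eps^{-2}\le N$ and take the infimum over $v$.

We now prove the first inequality. By Lebesgue's differentiation theorem there are $c_0>0$ and a compact set $K\subset[c_0,1-c_0]$ of positive measure such that
\[
|u(t)|\ge c_0,\qquad\int_t^{t+s}|u-u(t)|\le\alpha_0|u(t)|s\qquad(t\in K,\ s\le c_0).
\]
Put $\tau=R^{-2}$, and recall that $R\ge a$ and $T\ge1$. For $t\in K$ consider the interval $[Tt,Tt+h]$ with $h=|au(t)|^{-2/3}\le(ac_0)^{-2/3}$. If $a$ is large, it is contained in $[\tau,T]$, and after a left translation Lemma \ref{l.rigid} applies to it with $v=au(t)$. Choosing such intervals greedily from left to right, we obtain finitely many intervals $\mathcal I_j$ with disjoint interiors, whose number is at least $T|K|(ac_0)^{2/3}=cN$.

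Let $\zeta$ be the curve from Lemma \ref{l.random}, and let $\mathsf n$ be the number of intervals $\mathcal I_j$ on which it is not taut. By Lemma \ref{l.rigid}(1) there is a horizontal curve $\zeta'$ on $[\tau,T]$ in the $C$-tube with energy $\mathcal E(\zeta)-\mathsf n$.

Since $|\gamma^w|\le\|u\|_2$ on $[0,\tau]$, we can join $e$ to $\zeta'(\tau)$ by a horizontal path of length at most $C$. Travel along this path followed by $\zeta'$, with speed $0$ up to time $\tau$ and with speed $|\dot{\bm\zeta}'(s)|$ at later times $s$. The resulting curve starts at $e$, lies in a $C$-tube on $[0,T]$, and has the same energy as $\zeta'$. Rescaling it to $[0,1]$ gives
\[
\mathcal E(\zeta)\ge R^2E_\gamma(C\eps/R)+\mathsf n .
\]
Let $q_j$ be the probability that $\zeta$ is taut on $\mathcal I_j$. By Lemma \ref{l.rigid}(2), $\int_{\mathcal I_j}Q^2\ge q_j^2/C_0^2$. Lemma \ref{l.random} now yields
\[
-\log\Pi(R,\eps)\ge\frac{R^2}2E_\gamma(C\eps/R)+\frac12\sum_j\Big(1-q_j+\frac{q_j^2}{C_0^2}\Big)-C\log R .
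\]
Each term of the sum is bounded below by a positive absolute constant. Since $N\ge R^{2/3}$, the sum absorbs the logarithm when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.small}(1)]
Fix $\alpha>0$. There are a partition $0=t_0<\dots<t_l=1$, smooth functions $f_j$ and densities $\rho_j\in\mathcal D$ such that
\begin{equation}\label{e.step}
\sum_j\int_{t_j}^{t_{j+1}}I_{au(t)}(\rho_j)\,dt-\alpha\le\int_0^1\Lambda(a|u|)\le\sum_j\int_{t_j}^{t_{j+1}}\min_{\Db}\mathcal Q_{au(t)}f_j\,dt+\alpha .
\end{equation}
Indeed, $I_v(\rho)$ and $\min_{\Db}\mathcal Q_vf$ are continuous in $v$ and grow at most quadratically. So the infimum and the supremum in Lemma \ref{l.Lambda} may be taken over countable families that do not depend on $v$. By monotone convergence, finite subfamilies suffice up to an integrated error $\alpha/2$. It remains to approximate, by finite unions of intervals, the sets of times at which each member is optimal. Put $s_j=Tt_j$.

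By It\^o's formula, $\exp\big(f_j(Y_s)+\int_{s_j}^s\mathcal Q_{w(s')}f_j(Y_{s'})ds'\big)$ is a positive local martingale. Hence, from any starting point, $Y$ stays in $\Db$ during $[s_j,s_{j+1}]$ with probability at most $C\exp(-\int_{s_j}^{s_{j+1}}\min_{\Db}\mathcal Q_{w(s)}f_j\,ds)$. The Markov property and \eqref{e.step} give
\[
\liminf_{T\to\infty}-T^{-1}\log\Pi\ge\int_0^1\Lambda(a|u|)-\alpha .
\]

For the converse we average $\log F$, as in Nash's lower bound for heat kernels. By \eqref{e.FK}, $\partial_s\log F=\mathcal Q_{w(s)}\log F$ on $\Db$, so
\begin{equation}\label{e.Nash}
\frac d{ds}\int\rho_j\log F(s,\cdot)\le I_{w(s)}(\rho_j).
\end{equation}
Choose $r<1$ such that $D_r$ contains the supports of all $\rho_j$. Let $\tau=k/T$ with $k$ fixed. By the Cauchy--Schwarz inequality, $\int_{s_j}^{s_j+\tau}|w|\to0$ as $T\to\infty$. So for large $T$, \eqref{e.killed} gives $F(s_j,p)\ge e^{-C/\tau}\int_{D_r}F(s_j+\tau,\cdot)$ for all $p\in\Db_r$, with $C$ independent of $k$ and $n$. Jensen's inequality and \eqref{e.Nash} then give
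\[
\min_{\Db_r}\log F(s_j,\cdot)\ge\min_{\Db_r}\log F(s_{j+1},\cdot)-\int_{s_j}^{s_{j+1}}I_{w(s)}(\rho_j)\,ds-\frac{CT}k-\log\max\rho_j .
\]
Sum over $j$, use $F(T,\cdot)=1$, and let $n$, $T$ and $k$ tend to infinity in this order. By \eqref{e.step} we get $\limsup-T^{-1}\log\Pi\le\int_0^1\Lambda(a|u|)+\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.small}(2)]
Write $\Pi_0=e^{R^2\|u\|_2^2/2}\,\Pi(R,\eps)$.

\emph{Upper bound.} By \eqref{e.CM} and integration by parts,
\[
\Pi_0\le e^{R\eps|u(1)|}\,\E\Big[e^{R\int_0^1u'\cdot B\,dt};\ Z_t\in\Db\text{ for all }t\le1\Big],
\]
where $Z=\delta_{1/\eps}(B,A+RJ^u)$ is a Markov process. Fix $S>0$ and cut $[0,1]$ into cells of length $S/N$. The leftover interval contributes $o(N)$ to the exponent. For $t$ in a cell $\mathcal I=[t_0,t_0+S/N)$ let
\[
\Phi(t)=\log\sup_{p\in\Db}\E\Big[e^{R\eps\int_{\mathcal I}u'\cdot\bm Z};\ Z\in\Db\text{ on }\mathcal I\ \Big|\ Z_{t_0}=p\Big],
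\]
and put $\Phi=0$ on the leftover interval. By the Markov property,
\begin{equation}\label{e.cells}
N^{-1}\log\Pi_0\le\theta|u(1)|+S^{-1}\int_0^1\Phi(t)\,dt+o(1).
\end{equation}
We have $\Phi(t)\le R\eps\int_{\mathcal I}|u'|$, and these majorants converge to $\theta S|u'(t)|$ a.e.\ and in $L^1$. In particular, $\limsup\Phi\le0$ a.e.\ on $\{u=0\}$.

Let $t$ be a Lebesgue point of $u'$ with $u(t)\ne0$. Take starting points $p$ that nearly attain the supremum, and pass to a subsequence along which $\bm p\to x$. For a planar Brownian motion $W$, the two components of $Z_{t_0+s/N}$, $0\le s\le S$, are $\bm p+a^{-1/3}W_s$ and
\[
p_3+a^{1/3}\int_0^s\omega\big(\bm p,u(t_0+s'/N)\big)ds'+\int_0^s\omega(W_{s'},u(t))\,ds'+o(1).
\]
The error tends to zero in probability, uniformly in $s\le S$. On the event that $Z$ stays in $\Db$, the exponential weight is bounded, and it tends to $e^{\theta Su'(t)\cdot x}$ in probability.

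If $\omega(x,u(t))\ne0$, the second term diverges, and the probability of staying in $\Db$ tends to zero. Otherwise $x=\xi u(t)/|u(t)|$ with $|\xi|\le1$, and the vertical component has to stay within $\sqrt{1-\xi^4}+o(1)$ of zero. Anderson's inequality removes its two deterministic terms. Therefore
\[
\limsup e^{\Phi(t)}\le\sup_{|\xi|<1}e^{\theta S\xi|u|'(t)}\,\Prob\Big(|u(t)|\max_{s\le S}\Big|\int_0^sb\Big|\le\sqrt{1-\xi^4}\Big).
\]
Let $0<\kappa'<\kappa$. By \eqref{e.KS} and scaling, this probability is at most
\[
C_{\kappa'}\exp\big(-\kappa'S|u(t)|^{2/3}(1-\xi^4)^{-1/3}\big).
\]
Apply Fatou's lemma in \eqref{e.cells} and let $S\to\infty$. We obtain $\limsup N^{-1}\log\Pi_0\le\frac{\kappa'}{\kappa}\Psi(\theta\kappa/\kappa')$, which tends to $\Psi(\theta)$ as $\kappa'\to\kappa$.

\emph{Lower bound.} Let $u_\eps\to u$ uniformly, let $\varrho$ be positive and continuous on $[0,1]$, and let $\alpha\in(0,1)$. Consider the symmetric event
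\[
\Omega_0=\big\{B_1^*\le\alpha\eps,\ A_1^*\le\alpha\eps^2,\ |J_t^{u_\eps}|\le\varrho(t)N^{-3/2}\text{ for all }t\le1\big\}.
\]
We first show that
\begin{equation}\label{e.sharp}
\liminf N^{-1}\log\Prob(\Omega_0)\ge-\kappa\int_0^1(|u|/\varrho)^{2/3}.
\end{equation}
Fix an integer $l$ and $0<y<\frac14\min\varrho$. On the interval $[j/l,(j+1)/l]$ let $v_j=u(j/l)$, $k=u_\eps-v_j$ and $W=B-B_{j/l}$, and let $\varrho_j$ be the minimum of $\varrho$. In rotated coordinates with $v_j=(|v_j|,0)$,
\[
\omega(W,u_\eps)=-|v_j|W^2+W^1k_2-W^2k_1 .
\]
We impose the following conditions on each interval, with integrals starting at $j/l$.
\begin{enumerate}
\item[(a)] $|v_j||\int W^2|\le(\varrho_j-4y)N^{-3/2}$ throughout.
\item[(b)] $|\int W^1k_2|$ and $|\int W^2k_1|$ are at most $yN^{-3/2}$ throughout.
\item[(c)] At the right endpoint, these three quantities and $|W^1|,|W^2|$ are at most $N^{-2}$.
\item[(d)] $|W|\le\sigma$, and the L\'evy area of $W$ is bounded by $\sigma^2$, where $\sigma=\alpha\eps/l$.
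\end{enumerate}
Condition (d) gives the required bounds on $B$ and $A$. By (c), $J_t^{u_\eps}$ differs from $\int_{j/l}^t\omega(W,u_\eps)$ by $O(N^{-2})$. So together the conditions imply $\Omega_0$ for large $N$.

The intervals are independent. On each of them, Lemma \ref{l.gauss}(2) and the correlation inequality allow us to treat the conditions separately. On the logarithmic scale, (c) and (d) cost $O(\log N+\eps^{-2})=o(N)$. We use \eqref{e.KS} for (a) and Lemma \ref{l.gauss}(1) for (b). If $o_l$ is the largest oscillation of $u$ on one of the intervals, the left-hand side of \eqref{e.sharp} is thus at least
\[
-\frac\kappa l\sum_j\Big(\frac{|v_j|}{\varrho_j-4y}\Big)^{2/3}-C\Big(\frac{o_l}y\Big)^{2/3}.
\]
Letting $l\to\infty$ and then $y\to0$ proves \eqref{e.sharp}.

Now take $\beta\in C^1[0,1]$ with $\beta(0)=0$ such that $\xi=\beta|u|$ satisfies $\max|\xi|<1$. Extend $u$ by the constant $u(1)$ beyond $t=1$. Put $r=\eps/R$ and $\eta(t)=\gamma(t+r\beta(t))$. The velocity $u_\eps=(1+r\beta')\,u(t+r\beta)$ of $\eta$ tends to $u$ uniformly. A change of variables and an integration by parts give
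\[
\|u_\eps\|_2^2=\|u\|_2^2+2r\Big(\xi(1)|u(1)|-\int_0^1\xi\,|u|'\Big)+o(r).
\]
Moreover,
\[
\delta_{1/\eps}\big((\delta_R\gamma)^{-1}g\big)=\delta_{1/r}(\gamma^{-1}\eta)\cdot\delta_{1/\eps}\big((\delta_R\eta)^{-1}g\big),
\]
and the first factor tends to $(\beta u,0)$ uniformly. Let $\varrho=\vartheta\sqrt{1-\xi^4}$ with $0<\vartheta<1$. If $\alpha$ and $r$ are small, the product lies in $\Db$ whenever the two components of the second factor are bounded by $\alpha$ and $\varrho+\alpha$. Since $RN^{-3/2}=\eps^2$, we can apply \eqref{e.sym} with the velocity $Ru_\eps$ and the event $\Omega_0$. Using \eqref{e.sharp} and letting $\vartheta\to1$, we get
\[
\liminf N^{-1}\log\Pi_0\ge-\theta\xi(1)|u(1)|+\int_0^1\Big(\theta\xi|u|'-\frac{\kappa|u|^{2/3}}{(1-\xi^4)^{1/3}}\Big)dt .
\]
The integrand vanishes a.e.\ on $\{u=0\}$. On $\{u\ne0\}$, every measurable function with absolute value at most $\xi_0<1$ is an a.e.\ limit of admissible functions $\xi$ with the same bound. If $u(1)\ne0$, we can also arrange that $\xi(1)\to-\xi_0$. Optimizing and letting $\xi_0\to1$ gives the lower bound $\Psi(\theta)$.
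\end{proof}

\begin{proof}[Proof of Theorem \ref{t.small}(3)]
On $H$ consider the forms
\[
\fa(f,h)=\frac12\int\nabla f\cdot\nabla h-\lambda_1\int fh,\qquad\fb_v(f,h)=\int h\,\Xh_vf .
\]
By \eqref{e.ibp}, $\fb_v$ extends from $C_c^\infty(D)$ to a skew-symmetric form on $H$ with norm at most $C|v|$. By (F3), $\fa(\varphi,\cdot)=0$ and $\fa$ is coercive on $H_0=\{h\in H:\int h\varphi=0\}$.

\emph{The constant $m$.} Let $\psi_v\in H_0$ solve $\fa(\psi_v,\cdot)=\fb_v(\varphi,\cdot)$. The functions $h=-\varphi f$ with $f\in C^\infty(\Hei)$ are dense in $H$, as they include $C_c^\infty(D)$. They satisfy $\fa(h,h)=\frac12\int\varphi^2|\nabla f|^2$ and $2\fb_v(\varphi,h)=\int\varphi^2\Xh_vf$. Since $\varphi$ is rotation invariant,
\begin{equation}\label{e.mass}
\fb_v(\varphi,\psi_v)=\sup_{h\in H}\big\{2\fb_v(\varphi,h)-\fa(h,h)\big\}=\tfrac12m|v|^2 .
\end{equation}
In particular, $m<\infty$. Taking $f=p_1$ in the definition of $M$ gives $m\ge1$. If $m=1$, then $p_1$ is a maximizer, and the first variation gives $\int\varphi^2p_2\,\partial_3f=0$ for all smooth $f$. This fails for $f=p_2p_3$, so $m>1$.

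\emph{An energy estimate.} Here $R=1$, so $a=T^{-1/2}$. Put $\bar u(t)=u(1-t)$ and $\bar w(s)=w(T-s)=T^{-1/2}\bar u(s/T)$. Let $f(s,p)$ be $e^{\lambda_1s}$ times the probability that $Y$, started at $p$ at time $T-s$, stays in $\Db$ until time $T$. We claim that $f\in L^2(0,T;H)$, and that for $h\in H$ and $0\le s<s'\le T$
\begin{gather}
\int f(s)h=\int_Dh-\int_0^s\big(\fa(f,h)+\fb_{\bar w}(f,h)\big),\label{e.weak}\\
\|f(s')\|_2^2+2\int_s^{s'}\fa(f,f)\le\|f(s)\|_2^2 .\label{e.energy}
\end{gather}
To see this, let $F_n$ be the Feynman--Kac solution of the second equation in \eqref{e.FK} whose terminal value is a fixed nonnegative $C_c^\infty$ function equal to $1$ on $\Db$. The Schwartz functions $f_n(s)=e^{\lambda_1s}F_n(T-s)$ satisfy \eqref{e.energy}, with integrals over $\Hei$, and they satisfy \eqref{e.weak} for $h\in C_c^\infty(D)$. For $s>0$ they decrease to $f(s)$, and $\nabla f_n$ is bounded in $L^2([0,T]\times\Hei)$. An $L^2$ function with horizontal gradient in $L^2$ that vanishes off $\Db$ belongs to $H$, by dilation and mollification. The claim follows by letting $n\to\infty$. For $s=0$ in \eqref{e.energy} we use $0\le f(s)\le e^{\lambda_1s}f(0)$ and let $s\to0$.

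Write $f(s)=y(s)\varphi+\psi(s)$ with $\int\psi(s)\varphi=0$. By \eqref{e.energy}, $y$ is bounded uniformly in $T$. By \eqref{e.weak}, $y'=\fb_{\bar w}(\varphi,\psi)$. Inserting this into \eqref{e.energy} and using coercivity, we get
\begin{equation}\label{e.psi}
\|\psi(s')\|_2^2+c\int_s^{s'}\|\psi\|_H^2\le\|\psi(s)\|_2^2+C\int_s^{s'}|\bar w|^2 .
\end{equation}
Since $\int_0^T|\bar w|^2=\|u\|_2^2$, it follows that $\int_0^T\|\psi\|_H^2\le C$. Fix $\tau>0$. Then $\|\psi(s)\|_2^2\le CT^{-1/2}$ for some $s\in[T-\tau-\sqrt T,T-\tau]$. The integral of $|\bar w|^2$ over this interval tends to zero, so \eqref{e.psi} gives $\|\psi(T-\tau)\|_2\to0$.

\emph{Passage to the limit.} Let $\bar y(t)=y(Tt)$ and $\bar\psi(t)=\sqrt T\,\psi(Tt)$. The functions $\bar\psi$ are bounded in $L^2(0,1;H_0)$, and $\bar y'=\fb_{\bar u}(\varphi,\bar\psi)$. So along a subsequence $\bar\psi\to\psi_\infty$ weakly and $\bar y\to y_\infty$ uniformly. For $h\in H_0$, \eqref{e.weak} reads
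\[
\frac1T\frac d{dt}\int\bar\psi h=-\fa(\bar\psi,h)-\bar y\,\fb_{\bar u}(\varphi,h)-T^{-1/2}\fb_{\bar u}(\bar\psi,h).
\]
Taking the limit in the sense of distributions gives $\psi_\infty(t)=-y_\infty(t)\psi_{\bar u(t)}$. By \eqref{e.mass}, $y_\infty'=-\frac m2|\bar u|^2y_\infty$, and $y_\infty(0)=\int\varphi$. Hence the limit does not depend on the subsequence, and
\[
f(T-\tau)\longrightarrow e^{-m\|u\|_2^2/2}\Big(\int\varphi\Big)\varphi\qquad\text{in }L^2 .
\]

Choose $\tau$ with $\Prob(g_\tau^*=1)=0$. By scaling, this excludes only countably many values. The density of $Y_\tau$ is bounded uniformly in $T$, and $Y\to g$ uniformly on $[0,\tau]$. By the Markov property,
\begin{align*}
e^{\lambda_1T}\,\Pi(1,\eps)&=e^{\lambda_1\tau}\,\E\big[f(T-\tau,Y_\tau);\ Y_\tau^*\le1\big]\\
&\longrightarrow e^{-m\|u\|_2^2/2}\,e^{\lambda_1\tau}\Big(\int\varphi\Big)\,\E\big[\varphi(g_\tau);\ g_\tau^*\le1\big]>0 .
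\end{align*}
Dividing by the same limit for $u=0$ completes the proof.
\end{proof}

\end{document}
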